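\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand\CC{{\mathbb C}}
\newcommand\TT{{\mathbb T}}
\newcommand\mY{{\mathsf Y}}
\newcommand\mZ{{\mathsf Z}}
\newcommand\tr{\operatorname{tr}}

\title[Calogero--Moser matrices and Askey--Wilson polynomials]
{Using Calogero--Moser matrices to classify the Darboux transforms of the Askey--Wilson polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{33D45, 33D80, 39A13, 20C08}
\keywords{Askey--Wilson polynomials; Krall polynomials; Darboux transforms; bispectrality; Calogero--Moser spaces; double affine Hecke algebras.}

\begin{document}

\begin{abstract}
We prove that the Darboux transforms with rational coefficients of the Askey--Wilson polynomials are parametrized by character varieties of the four-punctured sphere. This is the analogue, at the top of the Askey scheme, of Wilson's description of the adelic Grassmannian by Calogero--Moser spaces. Each transform is encoded by four matrices which satisfy quadratic relations up to an error of rank one. We give a closed formula for the transformed family in terms of these matrices, and show that the transforms of Krall type are exactly the critical points of a trace function. The proofs rest on a classification, for all values of the parameters, of the rank one ideals of the double affine Hecke algebra of type $C^\vee C_1$. For generic parameters this also classifies the one-sided ideals of the Askey--Wilson algebra.
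\end{abstract}

\maketitle

\section{Introduction and results}

In 1938 H.~L. Krall asked which orthogonal polynomials are eigenfunctions of a differential operator of finite order. Castillo and Shapiro \cite{CS} have recently presented a solution of that problem. For difference operators, a systematic source of examples is due to Dur\'an \cite{Du}. He takes a classical family $(p_n)_n$ with eigenvalues $\theta_n$, a suitable sequence $(\varepsilon_n)_n$ and a polynomial $Q$, and forms
\begin{equation}\label{duran}
p_n+\varepsilon_n\frac{Q(\theta_n)}{Q(\theta_{n-1})}\,p_{n-1}.
\end{equation}
These polynomials satisfy a higher order difference equation for every $Q$, and he finds special choices of $Q$ which make them orthogonal. The construction was iterated in \cite{DI}, and bispectral extensions of the Askey--Wilson polynomials were obtained by Haine and Iliev \cite{HI} and by Iliev \cite{Il}. All these families are Darboux transforms of classical ones (see \cite{BHY,GY} for the general mechanism). Two questions arise. What is the space of all such transforms? And which of its points keep a three term recurrence relation?

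For the exponential function the answers are well known. Wilson \cite{W} proved that the rank one bispectral functions are parametrized by the Calogero--Moser spaces, formed by the pairs of matrices with $\operatorname{rank}([X,Y]+1)=1$. The second order operators among them come from the stationary locus of Airault, McKean and Moser \cite{AMM}. Berest and Wilson \cite{BW}, building on \cite{CH}, showed that the same spaces classify the ideals of the Weyl algebra. This correspondence has been extended to quantized Kleinian singularities \cite{BGK} and to the quantum torus (see \cite{BRT}).

For the Askey--Wilson polynomials there are natural candidates for the Calogero--Moser spaces, namely the character varieties studied in \cite{EGO,CR}. There is also Rains' theory of moduli of sheaves on noncommutative surfaces \cite{R}. As far as we know, however, the correspondence has not been established in this case. Our aim is to prove it and to use it to answer both questions.

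Fix nonzero complex numbers $q^{1/2},t_1,t_2,t_3,t_4$. Except in Theorem \ref{thD}, we assume that $q$ is not a root of unity. Put $\tau_k=t_k+t_k^{-1}$, $\lambda_n=t_1t_4q^n$, $x=z+z^{-1}$ and
$$
a=t_4t_3,\quad b=t_4/t_3,\quad c=q^{1/2}t_1t_2,\quad d=q^{1/2}t_1/t_2 .
$$
Any four nonzero numbers $a,b,c,d$ arise in this way. Write $\sigma f(z)=f(q^{1/2}z)$ and $S=\sigma^2$. A \emph{symmetric operator} is a finite sum $K=\sum_jK_j(z)\sigma^j$ with $K_j\in\CC(z)$ and $K_{-j}(z)=K_j(1/z)$, in which all $j$ have the same parity. We call $K$ even or odd accordingly. The Askey--Wilson operator is
\begin{gather*}
L=\Phi(z)(S-1)+\Phi(1/z)(S^{-1}-1)+\lambda_0+\lambda_0^{-1},\\
\Phi(z)=\frac{(1-az)(1-bz)(1-cz)(1-dz)}{\lambda_0(1-z^2)(1-qz^2)}.
\end{gather*}
The Askey--Wilson polynomial $p_n\in\CC[x]$ has degree $n$ and satisfies $Lp_n=\theta_np_n$, where $\theta_n=\lambda_n+\lambda_n^{-1}$. Whatever the parameters, this eigenvalue is simple for $n$ large.

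A symmetric operator $K$ is a \emph{Darboux factor} if
$$
K'K=h(L)
$$
for a symmetric operator $K'$ and a polynomial $h\ne0$. The sequence $(Kp_n)_n$ is the corresponding Darboux transform. Two factors $K,\tilde K$ are \emph{equivalent} if $f(x)Kh_1(L)=\tilde Kh_2(L)$, where $f$ is a rational function and $h_1,h_2$ are polynomials, all nonzero. Equivalent factors give the same family up to a function of $x$ and a function of $n$.

There is also a dual reading. On the lattice $z=aq^n$, $n\ge 0$, the operator $L$ is the recurrence operator of the Askey--Wilson polynomials with dual parameters, and $K$ produces linear combinations of consecutive polynomials. For instance, if $Q(z)=Q(1/z)$ is a nonzero Laurent polynomial, then
\begin{equation}\label{first}
K=(z-z^{-1})^{-1}\bigl(Q(q^{-1/2}z)\sigma-Q(q^{1/2}z)\sigma^{-1}\bigr)
\end{equation}
kills $Q$, and so divides on the right any $h(L)$ which kills $Q$. This Darboux factor produces combinations of the shape \eqref{duran}.

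The matrices are the following. A \emph{Calogero--Moser quadruple} consists of invertible operators $A_1,\dots,A_4$ acting irreducibly on a finite dimensional space $V\ne0$, such that
\begin{equation}\label{cm}
A_1A_2A_3A_4=q^{-1/2},\qquad \sum_{k=1}^4\operatorname{rank}(A_k+A_k^{-1}-\tau_k)=1 .
\end{equation}
Its \emph{type} is the index $k$ for which the rank is one. Quadruples are taken up to simultaneous conjugation. Those with prescribed conjugacy classes of the $A_k$ form a \emph{character variety}. Suppose, for example, that the parameters are generic, $\dim V=2n$, and the eigenvalue multiplicities are $(n,n)$, $(n,n)$, $(n,n)$, $(n,n-1,1)$. The character variety then has dimension $2n$, and it is the completed phase space of the trigonometric van Diejen system \cite{CR}.

\begin{theorem}\label{thA}
Apart from at most two even and two odd classes, one of which is the class of $K=1$, the equivalence classes of even Darboux factors are in bijection with the Calogero--Moser quadruples of type $4$, and those of odd factors with the quadruples of type $1$.
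\end{theorem}

The bijection is explicit. Write
$$
\mZ=(A_3A_4)^{-1},\qquad \mY=A_4A_1 .
$$
For a quadruple of type $4$ write $A_4+A_4^{-1}-\tau_4=vu$, with $v\in V$ and $u\in V^*$, and let $A_4v=\mu v$. Let $p_n=p_n^++p_n^-$ be the decomposition into nonsymmetric Askey--Wilson polynomials (see \eqref{nonsym}).

\begin{theorem}\label{thB}
Let $K$ be an even Darboux factor whose quadruple has $\mu t_4\ne1$, and put
$$
g(z)=t_4-\mu^{-1}+u(1-z\mZ^{-1})^{-1}v,\qquad
\gamma(y)=t_4^{-1}-\mu+u(1-y\mY^{-1})^{-1}v .
$$
Then for $n$ large, up to a nonzero constant and a rational function of $x$ independent of $n$, the function $Kp_n$ equals
$$
\frac1{g(z)}\sum_{\pm}\gamma(\lambda_n^{\pm1})
\Bigl(1-q^{1/2}u(\lambda_n^{\pm1}-\mY^{-1})^{-1}A_2(z-\mZ)^{-1}v\Bigr)p_n^{\pm}(z).
$$
\end{theorem}

Odd factors and the case $\mu t_4=1$ are covered in Remark \ref{rem}. The matrices also detect the difference equations of the family. Let $C_{jk}$ be the space of operators on $V$ commuting with $A_j$ and $A_k$.

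\begin{theorem}\label{thC}
Let $K$ be a Darboux factor with quadruple $(A_1,\dots,A_4)$, and let $h$ be a polynomial.
\begin{enumerate}
\item There is a symmetric operator $L_h$ with $Kh(L)=L_hK$ if and only if $h(\mY+\mY^{-1})\in C_{23}+C_{41}$.
\item There is a symmetric operator $\hat L$ with $KL=\hat LK$ if and only if the quadruple is a critical point of $\tr(A_4A_1)$ on its character variety.
\item Assume that $K$ is even and $h(\mZ+\mZ^{-1})\in C_{12}+C_{34}$, as happens for the characteristic polynomial of $\mZ+\mZ^{-1}$. Then there is an $l$ such that $h(x)Kp_n$ is a linear combination of $Kp_{n-l},\dots,Kp_{n+l}$ for all large $n$.
\end{enumerate}
\end{theorem}

The operator $\hat L$ in (2) necessarily has second order. In the dual reading it is a three term recurrence operator, so we call these factors \emph{of Krall type}. In the direct reading, $\hat L$ is the kind of operator met in the theory of exceptional polynomials. Thus the factors of Krall type are the equilibria of the Hamiltonian $\tr(A_4A_1)$. We do not study the positivity of the associated functionals, and we make no claim about bispectral families which are not Darboux transforms.

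These three theorems follow from a result on the double affine Hecke algebra $H$ of type $C^\vee C_1$. It has invertible generators $T_1,\dots,T_4$ and relations
\begin{equation}\label{daha}
T_1T_2T_3T_4=q^{-1/2},\qquad T_k+T_k^{-1}=\tau_k\quad(k=1,\dots,4).
\end{equation}
An $H$-module has \emph{rank one} if it is isomorphic to a uniform left ideal, that is, a nonzero left ideal in which any two nonzero submodules meet. It is \emph{saturated} if it is not a proper submodule of finite codimension of another rank one module. Every rank one module has finite codimension in a saturated one (Lemma \ref{codim}). Put $P_k^\pm=H/H(T_k-t_k^{\pm1})$.

\begin{theorem}\label{thD}
For all nonzero $q^{1/2},t_1,\dots,t_4$, the modules $P_k^\pm$ are saturated of rank one. The isomorphism classes of the remaining saturated rank one $H$-modules are in bijection with the Calogero--Moser quadruples \eqref{cm}.
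\end{theorem}

We borrow two ideas from the work of Berest and Chalykh on the Weyl algebra \cite{BC} (see also \cite{BCE}). One is to compare two localizations of an ideal. The other is to enlarge the ideal to an ``envelope'' on which a defining relation fails by rank one. Our construction of the envelope uses expansions of $q$-difference operators at the four corners $z,S\in\{0,\infty\}$, and the rank one condition comes from a single monomial at one corner.

Section 2 collects the facts we need about $H$, and Section 3 introduces the four expansions. Theorem \ref{thD} is proved in Sections 4 and 5, Theorems \ref{thA} and \ref{thB} in Section 6, and Theorem \ref{thC} in Section 7. The Appendix treats the ideals of the Askey--Wilson algebra.

\section{Preliminaries}

Until the end of Section 5 the number $q$ is arbitrary, and $\sigma$ is a symbol with $\sigma z=q^{1/2}z\sigma$. Modules are left modules. In $H$ put
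\begin{gather*}
Z=(T_3T_4)^{-1}=q^{1/2}T_1T_2,\qquad Y=T_4T_1=q^{-1/2}(T_2T_3)^{-1},\\
\xi=T_1T_2+(T_1T_2)^{-1},\qquad \eta=T_2T_3+(T_2T_3)^{-1}.
\end{gather*}
We use the PBW theorem: \emph{for all values of the parameters, the elements $Z^iY^j$ and $Z^iY^jT_4$, $i,j\in\mathbb Z$, form a basis of $H$}. See \cite{Sa} and \cite[Section 2]{CR}; our generators are $\sqrt{-1}$ times the usual ones.

The presentation \eqref{daha} keeps its form under cyclic permutations of the $T_k$. It also does so, with $q^{1/2}$ inverted, under
\begin{equation}\label{mirror}
(T_1,T_2,T_3,T_4)\mapsto(T_3^{-1},T_2^{-1},T_1^{-1},T_4^{-1}),\qquad t_4\mapsto t_4^{-1}.
\end{equation}
We call \eqref{mirror} the \emph{mirror}. It exchanges $Z$ with $Y$ and $\xi$ with $\eta$.

The quadratic relations give
\begin{equation}\label{central}
T_jT_k+(T_jT_k)^{-1}=T_jT_k+T_kT_j-\tau_jT_k-\tau_kT_j+\tau_j\tau_k .
\end{equation}
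This element is symmetric in $j,k$, so it commutes with $T_j$ and $T_k$. The algebra $\langle T_j,T_k\rangle$ is spanned by $1,T_j,T_k,T_jT_k$ over the polynomials in this element.

For an $H$-module $M$ write $M_Z=\CC(Z)\otimes_{\CC[Z]}M$. This is a central localization both for $\langle T_1,T_2\rangle$ and for $\langle T_3,T_4\rangle$, so it is again an $H$-module. We say that $M$ is \emph{$Z$-local} if $M=M_Z$. We define $M_Y$ and $Y$-local modules in the same way.

Let $W$ be the group freely generated by two involutions $s,s_0$, acting on $\CC(z)$ by $z\mapsto1/z$ and $z\mapsto q/z$. The basic representation $H\to\CC(z)\rtimes W$ (see \cite{Sa}) sends $Z$ to $z$ and is given by
\begin{equation}\label{basic}
\begin{aligned}
T_4&=t_4+w_4(s-1),& T_3&=z^{-1}T_4^{-1},& w_4&=-\frac{(1-az)(1-bz)}{t_4(1-z^2)},\\
T_1&=t_1+w_1(s_0-1),& T_2&=q^{-1/2}T_1^{-1}z,& w_1&=-\frac{(1-c/z)(1-d/z)}{t_1(1-q/z^2)}.
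\end{aligned}
\end{equation}
The central localizations of $\langle T_3,T_4\rangle$ and $\langle T_1,T_2\rangle$ have dimension at most $4$. They map onto $\CC(z)\rtimes\langle s\rangle$ and $\CC(z)\rtimes\langle s_0\rangle$, and so are isomorphic to these algebras. Hence a $Z$-local module is the same as a $\CC(z)$-space with two semilinear involutions $s,s_0$, and $H_Z=\CC(z)\rtimes W$. By the PBW theorem, $H\subset H_Z$.

Let $\TT=\CC(z)[S^{\pm1}]$ and $\TT'=\TT\sigma$. Let $D\mapsto D^s$ be the automorphism of $\TT\oplus\TT'$ which inverts $z$ and $\sigma$. Both spaces are $Z$-local modules, with $\CC(z)$ acting by left multiplication and
\begin{equation}\label{act}
s\cdot D=D^s,\qquad s_0\cdot D=S^{-1}D^s .
\end{equation}
As $Z$-local modules, $\TT$ is freely generated by the $s$-invariant vector $1$, and $\TT'$ by the $s_0$-invariant vector $\sigma^{-1}$. Right multiplication by a symmetric operator is $H$-linear.

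With $D=w_1(S^{-1}-1)$ we find $Y\cdot1=\lambda_0+t_4D+w_4(D^s-D)$ and $Y^{-1}\cdot1=\lambda_0^{-1}-t_4^{-1}D$. Since $w_4(z)+w_4(1/z)=t_4-t_4^{-1}$ and $w_4(z)w_1(1/z)=\Phi(z)$, this gives
\begin{equation}\label{YL}
(Y+Y^{-1})\cdot1=L .
\end{equation}

For a symmetric operator $K\neq 0$, let $I_K=\TT K$ if $K$ is even and $I_K=\TT'K$ if $K$ is odd.

\begin{lemma}\label{sub}
Every nonzero $Z$-local submodule of $\TT$ has finite codimension over $\CC(z)$ and equals $I_K$ for a symmetric operator $K$, unique up to a left factor in $\CC(x)^*$. The modules $\TT$ and $\TT'$ are not isomorphic, and the automorphisms of $\TT$ are the right multiplications by $\CC(x)^*$.
\end{lemma}

\begin{proof}
By \eqref{act}, such a submodule is an $s$-stable left ideal of the Euclidean ring $\TT$. It has finite codimension, and a generator which is unique up to a left factor $f(z)S^j$. Multiply the generator on the left by a power of $\sigma$ so that its extreme exponents are opposite, and call the result $K_0$. Then $K_0^s=f(z)K_0$ with $f(z)f(1/z)=1$. By Hilbert's Theorem 90, $f(z)=f_1(z)/f_1(1/z)$ with $f_1$ unique up to $\CC(x)^*$, and $K=f_1K_0$ is symmetric.

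A homomorphism from $\TT$ to $\TT$ or $\TT'$ is the right multiplication by a symmetric operator. It is onto only if this operator has a single term, and then the operator lies in $\CC(x)^*$.
\end{proof}

Write $P=H\cdot1\subset\TT$. As $H$ is free over $\CC[T_4]$ on the right, $P_4^+\cong H(T_4-t_4^{-1})$. So $P_4^+$ embeds in its localization $H_Z/H_Z(s-1)=\TT$, and $P\cong P_4^+$. In particular $P$ is its own mirror, and $P_Y$ is the mirror of $P_Z=\TT$.

\begin{lemma}\label{rk}
Every rank one module embeds in $\TT$. Every nonzero finitely generated submodule $M$ of $\TT$ has rank one, and $Mh(x)\subset P$ for some polynomial $h\ne0$.
\end{lemma}

\begin{proof}
We have $H\subset H_Z=H_Z(1+s)\oplus H_Z(z-z^{-1})(1-s)\cong\TT\oplus\TT$, and a uniform submodule of this sum embeds in one of the summands.

By \eqref{basic}, for each $w\in W$ there is a polynomial $f\ne0$ with $wf(z)\in H$. So every element of $H_Z$ is carried into $H$, and every element of $\TT$ into $P$, by right multiplication by a nonzero polynomial in $x$. Finally, $P$ is isomorphic to a left ideal. It is uniform because the localizations of two nonzero submodules have finite codimension in $\TT$.
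\end{proof}

Let $M$ have rank one. An $s$-stable $\CC(z)$-line contains a nonzero $s$-invariant vector, and likewise for $s_0$. Hence, by Lemma \ref{sub}, $M_Z$ is generated as a $Z$-local module by a $\CC(Z)$-line stable under one of the pairs $\{T_3,T_4\}$, $\{T_1,T_2\}$. The pair is unique: it is the first if $M_Z\cong\TT$ and the second if $M_Z\cong\TT'$. The line is also unique, and we call it the \emph{axis} of $M_Z$. The axis of $\TT$ is $\CC(z)$. In the same way, $M_Y$ has an axis stable under $\{T_4,T_1\}$ or $\{T_2,T_3\}$.

The two pairs attached to $M$ have exactly one generator $T_k$ in common, and we call $k$ the \emph{type} of $M$. A cyclic permutation reduces any type to type $4$, which means that $M_Z\cong P_Z$ and $M_Y\cong P_Y$.

\section{The method and its main ingredient}

The main ingredient is a module $F$ in which $M_Z$ and $M_Y$ can be compared. For $\epsilon=(\epsilon_1,\epsilon_2)\in\{\pm1\}^2$, let $F^\epsilon$ be the ring of formal series $\sum c_{ij}z^iS^j$ in which $\epsilon_1i$ and $\epsilon_2j$ are bounded above. We call the four factors of
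$$
F=\prod_\epsilon F^\epsilon
$$
its \emph{corners}. We embed $\TT$ in each corner by expanding the coefficients at $z=\infty$ if $\epsilon_1=1$, and at $z=0$ if $\epsilon_1=-1$. The map $D\mapsto D^s$ extends to an automorphism of $F$ exchanging $F^\epsilon$ and $F^{-\epsilon}$. So \eqref{act} makes $F$ a $Z$-local module, and right multiplication by any $s$-invariant element is $H$-linear.

Give the monomial $z^iS^j$ of $F^\epsilon$ the bidegree
$$
\bigl(\epsilon_1(i+\tfrac12)+\tfrac12,\ \epsilon_2(j+\tfrac12)+\tfrac12\bigr)\in\mathbb Z^2 .
$$
Let $G_{\alpha,\beta}$ be the span of the four monomials of bidegree $(\alpha,\beta)$, one at each corner, and put
$$
F_{\alpha,\beta}=\prod_{\alpha'\le\alpha,\ \beta'\le\beta}G_{\alpha',\beta'},\qquad
F_{\alpha,*}=\bigcup_\beta F_{\alpha,\beta},\qquad F_{*,\beta}=\bigcup_\alpha F_{\alpha,\beta}.
$$
A linear map has \emph{degree} $(i,j)$ if it sends each $F_{\alpha,\beta}$ into $F_{\alpha+i,\beta+j}$. The induced maps $G_{\alpha,\beta}\to G_{\alpha+i,\beta+j}$ form its \emph{symbol}. If the symbol is bijective, so are the maps $F_{\alpha,\beta}\to F_{\alpha+i,\beta+j}$, because these spaces are complete for the filtration by total degree.

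\begin{lemma}\label{deg}
The operators $T_1,T_2,T_3,T_4$ have degrees $(1,0)$, $(0,0)$, $(0,1)$, $(1,1)$. The symbol of $T_4$ takes its values at the corner $(+,+)$. The operators $\xi$ and $\eta$ have degrees $(1,0)$ and $(0,1)$, and bijective symbols.
\end{lemma}

\begin{proof}
We have $w_4(0)=-t_4^{-1}$, $w_4(\infty)=t_4$, $w_1(0)=t_1$ and $w_1(\infty)=-t_1^{-1}$. Also
$$
T_2=q^{-1/2}z(t_1^{-1}+w_1)-q^{1/2}w_1z^{-1}s_0,\qquad
T_3=z^{-1}(t_4^{-1}+w_4)-w_4z^{-1}s .
$$
Hence $T_k=f_k(z)+g_k(z)\iota_k$, where $f_k,g_k$ are regular at $0$ and $\infty$, $g_k$ does not vanish there, and
$$
\iota_1=s_0,\qquad\iota_2=z^{-1}s_0,\qquad\iota_3=z^{-1}s,\qquad\iota_4=s .
$$
Each $\iota_k$ sends a monomial of $F^\epsilon$ to a nonzero multiple of a monomial of $F^{-\epsilon}$. The bidegree changes, respectively, by
\begin{equation}\label{shift}
(-\epsilon_1,0),\qquad(0,0),\qquad(0,-\epsilon_2),\qquad(-\epsilon_1,-\epsilon_2).
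\end{equation}
This proves the claims about the $T_k$. The claim about $\xi=q^{-1/2}z+q^{1/2}z^{-1}$ is clear.

By \eqref{central}, $\eta$ has degree $(0,1)$ and the same symbol as $T_2T_3+T_3T_2-\tau_2T_3$. Take two opposite corners, listing first the one with $\epsilon_2=1$. On them the symbol of $T_3$ is a nonzero strictly upper triangular $2\times2$ matrix, and the symbol of $T_2$ has nonzero off-diagonal entries. So the symbol of $\eta$ is upper triangular with nonzero diagonal.
\end{proof}

It follows that $F$ is also $Y$-local. A rational function of $\eta$ of degree $j$ acts with degree $(0,j)$ and bijective symbol, and similarly for $\xi$. Moreover, $\CC(Z)$ preserves each $F_{*,\beta}$ and $\CC(Y)$ preserves each $F_{\alpha,*}$.

For a rank one module $M\subset\TT$, both localizations now lie in $F$, and we put
$$
\bar M=M_Z\cap M_Y .
$$
The quotient $\bar M/M$ is the $\CC[Y]$-torsion of $M_Z/M$, and also the $\CC[Z]$-torsion of $M_Y/M$. So $\bar M$ depends neither on the embedding nor on the labelling of the generators.

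Define
$$
F^-=F_{0,*}+F_{*,0},\qquad E=F/F^-=\bigoplus_{\alpha,\beta\ge1}G_{\alpha,\beta}.
$$
Let $\pi:F\to E$ be the projection and put $e=\pi(1)$. The vector $e$ spans the corner $(+,+)$ of $G_{1,1}$. The four vectors
$$
n_1=1,\quad n_2=T_1\cdot1=t_1+w_1(S^{-1}-1),\quad n_3=T_2n_1,\quad n_4=T_2n_2
$$
lie in $P\cap F_{1,1}$. The first two project onto a basis of the corners $(+,\pm)$ of $G_{1,1}$, so by \eqref{shift} the four project onto a basis of $G_{1,1}$. By Lemma \ref{deg},
\begin{equation}\label{Ponto}
P\cap F_{\alpha,\beta}\to G_{\alpha,\beta}\ \text{ is onto for }\alpha,\beta\ge1.
\end{equation}

\begin{lemma}\label{half}
We have $P_Z\cap F^-\subset F_{0,*}$ and $P_Y\cap F^-\subset F_{*,0}$.
\end{lemma}

\begin{proof}
Let $f=\sum_{i\ge0}\sum_kg_{ik}(\eta)\xi^in_k$ be a finite sum with rational functions $g_{ik}$, not all zero. Let $j$ be their largest degree, and let $i$ be the largest index for which it is attained. Then $f\in F_{*,j+1}$, and $f$ has a nonzero component in $G_{i+1,j+1}$. So the vectors $\xi^in_k$ are independent over $\CC(\eta)$. If $f\in F^-$, then $j<0$ and $f\in F_{*,0}$. The same holds with $\xi$ and $\eta$ exchanged. It remains to see that these sums exhaust $P_Y$ and $P_Z$.

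The space $U_l=\bigoplus_{-l\le j<l}\CC(z)S^j$ has dimension $4l$ over $\CC(\xi)$. It is stable under $T_1$ and $T_2$, and $T_3U_l\subset U_{l+1}$. So $\eta U_l\subset U_{l+1}$. Since $n_k\in U_1$, the $4l$ independent vectors $\eta^jn_k$, $0\le j<l$, form a basis of $U_l$. This settles $P_Z$.

The space $U_1$ also contains $T_3\cdot1$ and $T_2T_3\cdot1$, so its mirror in $P_Y$ contains the $n_k$. The same count then shows that the $\xi^in_k$ form a basis of $P_Y$ over $\CC(\eta)$.
\end{proof}

\begin{lemma}\label{norm}
A rank one module $M$ of type $4$ has an embedding in $\TT$ such that
$$
M_Z=\TT,\qquad M_Y=P_Y\kappa,
$$
where $\kappa=\kappa^s\in F$ is, at each corner $\epsilon$, a power series in $z^{-\epsilon_1},S^{-\epsilon_2}$ with nonzero constant term.
\end{lemma}

\begin{proof}
The ring $F^\epsilon$ is a domain, on which the orders in $z^{-\epsilon_1}$ and in $S^{-\epsilon_2}$ are both additive. If a unit has both orders zero, so has its inverse. Hence every unit is a monomial, which we call its leading monomial, times a power series with nonzero constant term. For instance, $x$ and $L$ are units with leading monomials $z^{\epsilon_1}$ and $S^{\epsilon_2}$.

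Identify $M_Z$ with $\TT$. Let $\kappa_0\in F$ be the image of $1$ under an isomorphism $P_Y\to M_Y$. Since $T_4\kappa_0=t_4\kappa_0$, we have $\kappa_0^s=\kappa_0$ and $M_Y=P_Y\kappa_0$. The module $M$ contains a nonzero polynomial in $z$, so $\kappa_0$ has a left inverse and is a unit.

By \eqref{YL}, there is a polynomial $h\ne0$ with $K=h(L)\kappa_0\in M$. This $K$ is a symmetric operator and a unit of $F$. Let $l_2$ be its largest exponent of $S$, and $l_1$ the largest degree of its coefficients. By symmetry, its leading monomial at each corner $\epsilon$ is $z^{\epsilon_1l_1}S^{\epsilon_2l_2}$.

Again by \eqref{YL}, right multiplication by a nonzero polynomial in $L$ maps $P_Y$ onto itself. So we may replace $M$ by $Mx^{-l_1}$ and take $\kappa=L^{-l_2}Kx^{-l_1}$.
\end{proof}

We call such an embedding \emph{normalized}. Right multiplication by $\kappa$ has degree $(0,0)$, and its symbol is a nonzero scalar at each corner. Lemma \ref{half} therefore gives
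\begin{equation}\label{ker}
M_Z\cap F^-\subset F_{0,*},\qquad M_Y\cap F^-\subset F_{*,0}.
\end{equation}
The vectors $\xi^{\alpha-1}\eta^{\beta-1}n_k$ and $\eta^{\beta-1}\xi^{\alpha-1}n_k\kappa$ show that
\begin{equation}\label{onto}
\begin{aligned}
M_Z\cap F_{\alpha,\beta}&\to G_{\alpha,\beta}\ \text{ is onto for all $\alpha$, if }\beta\ge1,\\
M_Y\cap F_{\alpha,\beta}&\to G_{\alpha,\beta}\ \text{ is onto for all $\beta$, if }\alpha\ge1 .
\end{aligned}
\end{equation}
In particular, $\pi(M_Z)=\pi(M_Y)=E$.

\section{From modules to matrices}

Let $R$ be the algebra defined by \eqref{daha} without the quadratic relation for $T_4$, and put $\omega=T_4+T_4^{-1}-\tau_4$. Thus $H=R/(\omega)$, and an $R$-module is given by any three operators $T_1,T_2,T_3$ satisfying their quadratic relations. The elements $Z,Y,\xi,\eta$ make sense in $R$. A quadruple of type $4$ is a finite dimensional simple $R$-module on which $\omega$ has rank one.

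An \emph{envelope} of a rank one $H$-module $M$ is an $R$-module $N\supset M$ such that
\begin{enumerate}
\item $N/M$ is a quadruple of type $4$;
\item $\omega N$ is a line, and this line generates $N$.
\end{enumerate}
The bijection of Theorem \ref{thD} will be $M\mapsto N/M$. For the other types one omits the corresponding quadratic relation instead.

In this section $M$ has type $4$ and is normalized. We make $E$ into an $R$-module by the rules
\begin{equation}\label{rules}
\begin{aligned}
T_1\pi(f)&=\pi(T_1f),&& f\in M_Y+F_{*,0}+F_{-1,*},\\
T_2\pi(f)&=\pi(T_2f),&& f\in F,\\
T_3\pi(f)&=\pi(T_3f),&& f\in M_Z+F_{0,*}+F_{*,-1}.
\end{aligned}
\end{equation}
Indeed, by \eqref{ker} and Lemma \ref{deg}, $M_Y\cap F^-$ is stable under $T_1$. So $T_1$ acts on $E=M_Y/(M_Y\cap F^-)$ and satisfies its quadratic relation. The first rule extends to the larger space because $T_1$ maps $F_{*,0}+F_{-1,*}$ into $F^-$. The third rule is justified in the same way, and $T_2$ preserves $F^-$.

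\begin{lemma}\label{one}
We have $\omega E\subset\CC e$.
\end{lemma}

\begin{proof}
Given $m\in E$, choose $f\in M_Z$ and $f'\in M_Y$ with $\pi(f)=\pi(f')=m$. Repeated use of \eqref{onto} gives
\begin{align*}
F_{0,*}&\subset(M_Z\cap F^-)+F_{-1,*}+F_{0,0},\\
F_{*,0}&\subset(M_Y\cap F^-)+F_{*,-1}+F_{0,0}.
\end{align*}
So we can adjust $f$ and $f'$ to have $f-f'\in F_{-1,*}+F_{*,-1}+F_{0,0}$.

The rule for $T_3$ then applies to $f'$, and the rule for $T_1$ applies to $T_2T_3f'\in M_Y$. Since $T_4^{-1}=q^{1/2}T_1T_2T_3$, we get $T_4^{-1}m=\pi(T_4^{-1}f')$. Likewise, the rule for $T_1$ applies to $f$, and the rule for $T_3$ to $T_2^{-1}T_1^{-1}f\in M_Z$, so $T_4m=\pi(T_4f)$. As $\omega$ vanishes on $F$,
$$
\omega m=\pi\bigl(T_4(f-f')\bigr)\in\pi(T_4F_{0,0}).
$$
By Lemma \ref{deg}, the last space lies in the corner $(+,+)$ of $G_{1,1}$.
\end{proof}

\begin{lemma}\label{codim}
The module $E$ is generated by $e$ and is free over $\CC[\xi]$. The map $\pi$ embeds $\bar M$ in $E$ as an $R$-module, and $\pi(M)$ has finite codimension. Consequently $M$ and $\bar M$ are finitely generated, $\bar M$ has rank one, and $M$ is saturated if and only if $M=\bar M$.
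\end{lemma}

\begin{proof}
The vector $\pi(\kappa)$ is a nonzero multiple of $e$. By the first two rules in \eqref{rules}, $Re$ contains the vectors $\pi(\xi^in_k\kappa)$, $i\ge0$, and these span $\pi(F_{*,1})$. So $Re$ contains $\pi(\xi^in_k)$. By the last two rules it contains $\pi(\eta^j\xi^in_k)$ for all $i,j\ge0$, and these span $E$. The vectors $\xi^i\pi(\eta^jn_k\kappa)=\pi(\xi^i\eta^jn_k\kappa)$ form a basis of $E$, which proves freeness.

On $\bar M$ all three rules apply, so $\pi$ is $R$-linear there. By \eqref{ker}, its kernel lies in $\TT\cap F_{*,0}$. This space is zero, since its elements can involve only powers $S^j$ with both $j<0$ and $j\ge0$.

There are nonzero polynomials $h_1,h_2$ with $h_1(x)\in M$ and $h_2(L)\kappa\in M$. So $M$ contains $Ph_1(x)$ and $Ph_2(L)\kappa$. By \eqref{Ponto}, the map $M\cap F_{\alpha,\beta}\to G_{\alpha,\beta}$ is onto for all $\alpha,\beta\ge1$ with $\alpha>\deg h_1$ or $\beta>\deg h_2$. Hence $\pi(M)$ has finite codimension.

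Over a finitely generated algebra, a submodule of finite codimension in a cyclic module is finitely generated. So $M$ and $\bar M$ are finitely generated, and $\bar M$ has rank one by Lemma \ref{rk}. Finally, let $M'\supset M$ be an $H$-module without $\CC[Z]$-torsion and with $\dim M'/M<\infty$. Then $M'\subset M_Z$ and $M'/M$ is $\CC[Y]$-torsion, so $M'\subset\bar M$. This proves the last claim.
\end{proof}

By cyclic permutation, the last sentence of Lemma \ref{codim} holds for every type.

\begin{lemma}\label{dich}
Let $M$ be saturated. Then either $E$ is an envelope of $M$, or $M$ is isomorphic to $P_4^+$ or $P_4^-$.
\end{lemma}

\begin{proof}
Assume first that $\pi(M)\ne E$. A proper submodule $E'\supset\pi(M)$ does not contain $e$, so $\omega E'=0$ by Lemma \ref{one}. Thus $E'$ is an $H$-module without $\CC[Z]$-torsion, and the end of the previous proof gives $E'=\pi(M)$. So $E/\pi(M)$ is simple. The same argument, applied to $E$, shows that $\omega E\ne0$. Hence $\omega E=\CC e$. Since $e\notin\pi(M)$, the module $E$ is an envelope.

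Assume now that $\pi(M)=E$, and take $f\in M$ with $\pi(f)=e$. Then $M=Hf$. By \eqref{ker}, $f\in\CC\kappa+F_{*,0}$. So at each corner $f$ involves only powers $S^j$ with $\epsilon_2j\le0$, which means that $f\in\CC(z)$. Also $f\in1+F_{0,*}$, so $f$ is regular at $0$ and $\infty$.

The function $T_4f$ is then regular at $0$ and $\infty$ too, so $\pi(T_4f)\in\CC e$. Hence $f$ is an eigenvector of $T_4$, and $M$ is a quotient of $P_4^+$ or $P_4^-$. Both modules embed in $\TT$, since $H$ is unchanged when $t_4$ is replaced by $t_4^{-1}$. By Lemma \ref{sub}, the localization of a proper quotient would have finite dimension over $\CC(z)$. So the quotient map is an isomorphism.
\end{proof}

\section{From matrices to modules}

Let $N$ be an envelope of $M$, and let $V=N/M$. We write $\tilde m\in N$ for a lift of $m\in V$. There is a lift $\tilde v$ of $v$ such that $\omega\tilde m=u(m)\tilde v$ for all $\tilde m$. It generates $N$ and satisfies $T_4\tilde v=\mu\tilde v$.

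Localization over $\CC[\xi]$ gives a map $r_Z:N\to M_Z$ which is the identity on $M$ and commutes with $T_1,T_2$. Its mirror $r_Y:N\to M_Y$ commutes with $T_2,T_3$. The differences
$$
c_Z(m)=r_Z(T_3\tilde m)-T_3r_Z(\tilde m),\qquad
c_Y(m)=r_Y(T_1^{-1}\tilde m)-T_1^{-1}r_Y(\tilde m)
$$
depend only on $m$. Put $f_Z=r_Z(\tilde v)$ and $f_Y=r_Y(\tilde v)$. From $\omega=ZT_3+(\tau_3-T_3)Z^{-1}-\tau_4$ we get
\begin{equation}\label{sylv}
r_Z(\omega\tilde m)=Zc_Z(m)-c_Z(\mZ^{-1}m).
\end{equation}
The left-hand side is $u(m)f_Z$. Solving for $c_Z$ and taking the mirror, we find
\begin{equation}\label{cc}
c_Z(m)=\bigl[u(Z-\mZ^{-1})^{-1}m\bigr]f_Z,\qquad
c_Y(m)=\bigl[u(Y-\mY^{-1})^{-1}m\bigr]f_Y .
\end{equation}
The brackets are scalar rational functions of $Z$ and of $Y$. Applying $r_Z$ to $ZT_3\tilde v=\mu^{-1}\tilde v$ gives
\begin{equation}\label{eig}
T_4^{-1}f_Z=\nu(Z)f_Z,\qquad \nu(z)=\mu^{-1}-z\,u(z-\mZ^{-1})^{-1}v .
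\end{equation}

Since $\tilde v$ generates $N$, formula \eqref{cc} shows that $r_Z(N)\subset H_Zf_Z$, so $f_Z$ generates $M_Z$. By \eqref{eig}, the line $\CC(Z)f_Z$ is $s$-stable. It is therefore the axis of $M_Z$, and in the same way $\CC(Y)f_Y$ is the axis of $M_Y$. In particular, \emph{a module with an envelope has type $4$}.

\begin{lemma}\label{exist}
For every quadruple $V$ of type $4$ there is a rank one module $M$ with an envelope $N$ such that $N/M\cong V$. The module $M$ is unique up to isomorphism.
\end{lemma}

\begin{proof}
Let $\chi:V\to\CC(z)\subset\TT$ be a linear map with $T_3\chi=\chi A_3^{-1}$. Then $\TT\oplus V$ is an $R$-module, with $T_1,T_2$ acting diagonally and
\begin{equation}\label{block}
T_3(D,m)=(T_3D+\chi(m),A_3m).
\end{equation}
As in \eqref{sylv}, $\omega(D,m)=(\psi(m),u(m)v)$, where $\psi(m)=z\chi(m)-\chi(\mZ^{-1}m)$. Since $\omega$ commutes with $T_4$, we have $T_4\psi=\psi A_4$ on $\ker u$.

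We now count dimensions over $\CC(x)$. For $k=3,4$, let $\Lambda_k=\CC[T]/(T^2-\tau_kT+1)$. The operator $T_k$ is not scalar on the two dimensional $\CC(x)$-space $\CC(z)$, so this space is isomorphic to $\CC(x)\otimes\Lambda_k$. As $\Lambda_k$ is a Frobenius algebra, $\operatorname{Hom}_{\Lambda_k}(U,\CC(z))$ has dimension $\dim U$ for every finite dimensional $\Lambda_k$-module $U$.

The maps $\chi$ thus form a space of dimension $\dim V$, while the restrictions $\psi|_{\ker u}$ lie in a space of dimension $\dim V-1$. So we can choose $\chi\ne0$ with $\psi|_{\ker u}=0$, that is, $\psi(m)=u(m)f$ for some $f\in\CC(z)$. Here $f\neq0$, because $z-\mZ^{-1}$ is invertible over $\CC(z)$.

Put $N=R(f,v)$ and $M=N\cap\TT$. Then $N/M=V$ and $\omega N=\CC(f,v)$. The vector $(f,v)$ is not $\CC[Z]$-torsion, so $N$ has infinite dimension and $M\ne0$. Being of finite codimension in $N$, the module $M$ is finitely generated. It has rank one by Lemma \ref{rk}.

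For uniqueness, take any envelope with quotient $V$ and identify $M_Z$ with $\TT$. The map $\tilde m\mapsto(r_Z(\tilde m),m)$ identifies $N$ with the submodule $R(f_Z,v)$ of \eqref{block}, where $\chi=c_Z$ is determined by $f_Z\in\CC(z)$ through \eqref{cc}. The operator $T_4^{-1}-\nu$ is not zero on $\CC(z)$, so \eqref{eig} determines $f_Z$ up to $\CC(x)^*$. Such a factor is absorbed by an automorphism of $\TT$.
\end{proof}

\begin{lemma}\label{unique}
Let $N$ be an envelope of a normalized module $M$. Then $c_Y(V)\subset F^-$, and $\pi r_Z=\pi r_Y$ is an isomorphism of $R$-modules $N\to E$. Hence $V\cong E/\pi(M)$, and $M$ is saturated.
\end{lemma}

\begin{proof}
The difference $r_Z-r_Y$ vanishes on $M$, so it defines a map $\Delta:V\to F$. It satisfies
\begin{equation}\label{Delta}
\Delta A_1-T_1\Delta=c_Y,\qquad\Delta A_2=T_2\Delta,\qquad\Delta A_3-T_3\Delta=c_Z .
\end{equation}
The maps $c_Z$ and $c_Y$ take their values in the axes $\CC(z)\subset F_{*,1}$ and $\CC(Y)\kappa\subset F_{1,*}$. By \eqref{central}, the map
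$$
\Delta\eta-\eta\Delta=T_2c_Z+c_ZA_2-\tau_2c_Z
$$
takes its values in $F_{*,1}$. If $\Delta(V)\subset F_{*,\beta}$ with $\beta\ge1$, it follows that $\eta\Delta(V)\subset F_{*,\beta}$, and so $\Delta(V)\subset F_{*,\beta-1}$. Hence $\Delta(V)\subset F_{*,0}$. The same argument with $\xi$ and $c_Y$ gives $\Delta(V)\subset F_{0,*}$.

Therefore $\pi r_Z=\pi r_Y$, and \eqref{Delta} gives $c_Y(V)\subset F_{*,0}$ and $c_Z(V)\subset F_{0,*}$. By \eqref{rules}, $\pi r_Z$ commutes with $T_2,T_3$ and $\pi r_Y$ commutes with $T_1$. So this map is $R$-linear.

Its kernel meets $M$ trivially. If it were nonzero, it would be a complement of $M$ containing $\omega N$, which is impossible because $\omega N$ generates $N$. So the map is injective. Its image is not killed by $\omega$, so it contains $e$ and equals $E$.

Finally, $\pi(\bar M)/\pi(M)$ is a submodule of $V$ killed by $\omega$. It is therefore zero, and $M=\bar M$.
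\end{proof}

\begin{proof}[Proof of Theorem \ref{thD}]
By cyclic permutation it is enough to treat type $4$. The module $P\cong P_4^+$ is normalized with $\kappa=1$, and $\pi(P)=E$ by \eqref{Ponto}. So $P$ is saturated by Lemma \ref{codim}, and it has no envelope by Lemma \ref{unique}. Replacing $t_4$ by $t_4^{-1}$ changes neither $H$ nor $R$, so the same holds for $P_4^-$.

By Lemmas \ref{dich} and \ref{unique}, the modules with an envelope are therefore exactly the remaining saturated modules of type $4$, and $M$ determines $N/M$. By Lemma \ref{exist}, every quadruple of type $4$ comes from exactly one isomorphism class.
\end{proof}

\section{Darboux transforms}

From now on $q$ is not a root of unity. To a Darboux factor $K$ we attach the module
$$
M(K)=I_K\cap P_Y .
$$

\begin{lemma}\label{darb}
The map $K\mapsto M(K)$ induces a bijection from the classes of even (respectively odd) Darboux factors onto the isomorphism classes of saturated rank one modules of type $4$ (respectively $1$). Moreover, $M(K)_Z=I_K$ and $M(K)_Y=P_Y$.
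\end{lemma}

\begin{proof}
The rank one module $M_0=I_K\cap P$ has $(M_0)_Z=I_K$. It contains $h(L)=h(Y+Y^{-1})\cdot1$ for some $h\neq 0$, so $(M_0)_Y=P_Y$. Thus $M(K)=\bar M_0$ is saturated and has the stated localizations and type.

We have $M(f(x)Kh_1(L))=M(K)h_1(L)$, so equivalent factors give isomorphic modules. Conversely, an isomorphism $M(K)\to M(\tilde K)$ extends to an automorphism of $P_Y$. By the mirror of Lemma \ref{sub}, this is the right multiplication by a rational function $h_1(L)/h_2(L)$. Localizing $M(K)h_1(L)=M(\tilde K)h_2(L)$ gives $I_{Kh_1(L)}=I_{\tilde Kh_2(L)}$. So $K$ and $\tilde K$ are equivalent by Lemma \ref{sub}.

Let $M$ be saturated of type $4$ or $1$, so that $M_Y\cong P_Y$. By the mirror of Lemma \ref{rk}, we may assume that $M\subset P$ and $M_Y=P_Y$. Then $M_Z=I_K$ for a symmetric operator $K$. Since $1\in M_Y$, some nonzero $h(L)$ lies in $M\subset I_K$. So $h(L)=K'K$, and $K'$ is symmetric because $h(L)$ and $K$ are. Finally, $M=\bar M=M(K)$.
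\end{proof}

Theorem \ref{thA} follows from Lemma \ref{darb} and Theorem \ref{thD}. The excluded classes are those corresponding to $P_4^\pm$ and $P_1^\pm$.

The algebra $H$ acts on $\CC(z)$ by \eqref{basic} and preserves the Laurent polynomials. The map $\TT\to\CC(z)$, $D\mapsto Dp_n$, is $H$-linear. So \eqref{YL} gives $(Y+Y^{-1})p_n=\theta_np_n$, and for $n$ large there is a unique decomposition
\begin{equation}\label{nonsym}
p_n=p_n^++p_n^-,\qquad Yp_n^\pm=\lambda_n^{\pm1}p_n^\pm .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thB}]
Let $N$ be the envelope of $M(K)$. The two axes are $\CC(z)K$ and $\CC(Y)\cdot1$. By \eqref{eig}, $T_4^{-1}-\nu(z)$ is a singular nonzero operator on the two dimensional $\CC(x)$-space $\CC(z)$. Its kernel is the image of its adjugate $T_4-\nu(1/z)$, and so contains
$$
(T_4-\nu(1/z))\,1=g(z).
$$
Since $g(\infty)=t_4-\mu^{-1}\ne0$, the function $g$ spans the kernel. Together with the mirror statement, this gives
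$$
f_Z=g(z)f_1(x)K,\qquad f_Y=\gamma(Y)f_2(Y+Y^{-1})\cdot1,
$$
where $f_1,f_2$ are nonzero rational functions.

The identities \eqref{Delta} do not require a normalized embedding. They give $\Delta\mZ-z\Delta=q^{1/2}c_YA_2$. Extend $\Delta$ and $c_Y$ by linearity over $\CC(z)$. Then
$$
f_Z=f_Y+\Delta(v)=f_Y-q^{1/2}c_Y\bigl(A_2(z-\mZ)^{-1}v\bigr).
$$
By \eqref{cc}, the right-hand side is a finite sum of terms $g_j(z)\,\gamma_j(Y)\cdot1$, with $g_j$ and $\gamma_j$ rational. Multiply on the right by a polynomial in $L$ which clears the denominators of the $\gamma_j$. We obtain an identity in $\TT$, which we apply to $p_n$. For $n$ large, \eqref{nonsym} shows that $f_1(x)Kp_n$ is $f_2(\theta_n)$ times the expression in the theorem.
\end{proof}

\begin{remark}\label{rem}
If $\mu t_4=1$, the same formula holds with $g$ any nonzero solution of $T_4^{-1}g=\nu g$, and $\gamma$ any nonzero solution of the mirror equation. The proof is unchanged.

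Odd factors reduce to even ones. Let $K_0$ be the operator \eqref{first} with $Q=1$. Let $\tilde L$ and $\tilde p_n$ correspond to the parameters $q^{-1/2}t_1,t_2,t_3,q^{-1/2}t_4$. It is classical that $K_0\tilde L=LK_0$ and that $K_0\tilde p_{n+1}$ is a nonzero multiple of $p_n$. So if $K$ is an odd factor for $L$, then $KK_0$ is an even factor for $\tilde L$ which produces the same family.
\end{remark}

\section{Krall case}

Let $h$ be a polynomial and put $\varphi=h(Y+Y^{-1})$. If $M$ has type $4$ or $1$, then $M_Y\cong P_Y$ has a unique $H$-endomorphism $\rho$ which agrees with $\varphi$ on the axis. On $P_Y$ it is the right multiplication by $h(L)$. The operator $\varphi-\rho$ kills the axis and, by \eqref{central}, commutes with $T_1$ on $M_Y$.

\begin{lemma}\label{stab}
Let $M$ correspond to a quadruple of type $4$ or $1$. Then $\rho(M)\subset M$ if and only if $h(\mY+\mY^{-1})\in C_{23}+C_{41}$.
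\end{lemma}

\begin{proof}
The relabelling $T_k\mapsto T_{5-k}^{-1}$ exchanges the two types and preserves the statement. So we assume that $M$ has type $4$ and is normalized, and we identify its envelope $N$ with $E$ by Lemma \ref{unique}.

Suppose that $\rho(M)\subset M$. The map $\rho$ extends to $F$ as the right multiplication by $\kappa^{-1}h(L)\kappa$, which preserves $M_Z$ and $F_{0,*}$. By \eqref{ker}, it acts on $E=M_Z/(M_Z\cap F^-)$. This action commutes with $T_2$ and $T_3$, and hence with $r_Y$. It induces an operator $B\in C_{23}$ on $V$. Put $B'=h(\mY+\mY^{-1})-B$. Since $c_Y(V)$ lies in the axis,
$$
r_Y\bigl([\varphi-\rho,T_1^{-1}]\tilde m\bigr)=-c_Y(B'm)\in F^- .
$$
As $\pi r_Y$ is injective, the commutator vanishes on $E$. So $B'$ commutes with $A_1$. It also commutes with $\mY=q^{-1/2}(A_2A_3)^{-1}$, and hence with $A_4$.

Conversely, let $h(\mY+\mY^{-1})=B+B'$ with $B\in C_{23}$ and $B'\in C_{41}$. Since $B'$ commutes with $vu$, we can move a scalar from $B'$ to $B$ so that $B'v=0$ and $uB'=0$. Then $c_YB'=0$ by \eqref{cc}.

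Embed $N$ in $M_Y\oplus V$ by $\tilde m\mapsto(r_Y(\tilde m),m)$. On this sum $T_2$ and $T_3$ act diagonally, and $T_1^{-1}$ has the off-diagonal block $c_Y$. The operator $\tilde\rho=\rho\oplus B$ commutes with $T_2$ and $T_3$. The operator $\varphi-\tilde\rho=(\varphi-\rho)\oplus B'$ commutes with $T_1$ and kills $\tilde v=(f_Y,v)$. Thus $\tilde\rho\tilde v\in N$, and the commutator of $\tilde\rho$ with each of $T_1,T_2,T_3$ acts as an element of $R$. Hence $\tilde\rho$ preserves $N=R\tilde v$, and $\rho$ preserves $M=N\cap(M_Y\oplus0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thC}]
(1) The operator $L_h$ exists if and only if $I_Kh(L)\subset I_K$. By Lemma \ref{darb}, this is equivalent to $M(K)h(L)\subset M(K)$. Now apply Lemma \ref{stab}.

(2) Let each $A_k$ move in its conjugacy class, with $\dot A_k=[X_k,A_k]$. Then
$$
\dot\mY\mY^{-1}=(1-\operatorname{Ad}A_4)X_4+\operatorname{Ad}A_4\,(1-\operatorname{Ad}A_1)X_1
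$$
runs over $C_{41}^\perp$, the orthogonal complement for the trace form. In the same way, the logarithmic derivative of $q^{-1/2}(A_2A_3)^{-1}$ runs over $C_{23}^\perp$. By irreducibility, $C_{41}^\perp+C_{23}^\perp$ is the space of all traceless operators. The determinants are fixed, so the equation $\mY=q^{-1/2}(A_2A_3)^{-1}$ defines a variety which is smooth at our quadruple. On its tangent space, $\dot\mY\mY^{-1}$ runs over $(C_{41}+C_{23})^\perp$.

The derivative of $\tr(\mY-\mY^{-1})$ is $\tr\bigl((\mY+\mY^{-1})\dot\mY\mY^{-1}\bigr)$. It vanishes on the tangent space exactly when $\mY+\mY^{-1}\in C_{23}+C_{41}$. By the quadratic relations, $\tr(A_2A_3)-\tr\bigl((A_2A_3)^{-1}\bigr)$ is constant on the variety. Hence $\tr(\mY-\mY^{-1})$ differs from $(1-q)\tr\mY$ by a constant, and (2) follows from (1).

(3) The operator $K$ is a unit of $F$, since it divides a nonzero polynomial in $L$. By the mirror of Lemma \ref{stab}, right multiplication by $K^{-1}h(x)K$ preserves $M(K)$, and therefore also $P_Y$. By the mirror of Lemma \ref{rk}, there is a polynomial $h_1\ne0$ such that
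$$
D=K^{-1}h(x)Kh_1(L)\in P .
$$
So $h_1(\theta_n)h(x)Kp_n=K(Dp_n)$. Write $D=X\cdot1$ with $X\in H$. As $D$ is symmetric, $Dp_n=Xp_n$ lies in $\CC[x]$.

The generators $T_4,T_1$ commute with $Y+Y^{-1}$, and $T_2,T_3$ commute with $\eta=q^{1/2}Y+q^{-1/2}Y^{-1}$. So each generator maps a generalized eigenvector of $Y$ with eigenvalue $\lambda$ into the sum of the generalized eigenspaces for $\lambda$, $\lambda^{-1}$ and $q^{-1}\lambda^{-1}$. Hence $Xp_n$ lies in the sum of the generalized eigenspaces of $L$ for $\theta_{n-l},\dots,\theta_{n+l}$, with $l$ depending only on $X$. For $n$ large these are spanned by $p_{n-l},\dots,p_{n+l}$.
\end{proof}

\section{Appendix}

The Askey--Wilson algebra $\mathcal A$ is the algebra of operators generated by $x$ and $L$. Assume that $q^{1/2},t_1,\dots,t_4$ are multiplicatively independent, and consider the idempotent $\mathbf e=(T_4-t_4^{-1})/(t_4-t_4^{-1})$. Koornwinder \cite{K1,K2} proved, under weaker assumptions, that $\mathcal A$ is isomorphic to $\mathbf eH\mathbf e$. Theorem \ref{thD} then gives the analogue of the Berest--Wilson classification.

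\begin{corollary}
Under this assumption, the isomorphism classes of nonzero left ideals of $\mathcal A$, other than those of the modules $\mathbf eP_k^\pm$, are in bijection with the Calogero--Moser quadruples \eqref{cm}.
\end{corollary}

\begin{proof}
Taking determinants in \eqref{daha} shows that $H$ has no nonzero finite dimensional module. So every rank one module is saturated.

In $H/H\mathbf eH$ the element $T_4$ is a scalar, so $Z$ and $Y$ satisfy quadratic equations. By the PBW theorem this quotient has finite dimension, and hence is zero. Therefore $M\mapsto\mathbf eM$ is an equivalence between $H$-modules and $\mathbf eH\mathbf e$-modules. Under it, the nonzero left ideals of $\mathbf eH\mathbf e$ correspond to the nonzero submodules of $H\mathbf e\cong P$. By Lemmas \ref{rk} and \ref{codim} these are, up to isomorphism, exactly the rank one modules.
\end{proof}

\end{document}
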